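# Periodic traveling waves in the φ⁴ model: Exact spectra and sharp subharmonic stability thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the unstable spectrum of the dnoidal, cnoidal and snoidal waves of the $\phi^4$ equation, for all speeds and elliptic moduli. It consists of at most three arcs per quadrant, parametrized by the Floquet exponent. Away from explicit transition curves exactly nine configurations occur, three of which were not seen in earlier computations. We also obtain the exact number of unstable eigenvalues for perturbations of $P$ times the period. A dnoidal wave is spectrally stable to these perturbations if and only if its speed does not exceed an explicit threshold, which decreases with $P$ and with the modulus. A cnoidal wave is stable in finitely many explicit speed windows, and these disappear for all moduli once $P$ exceeds a universal bound.

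*Keywords:* Spectral stability; Modulational instability; Subharmonic perturbations; Lamé equation; Hamiltonian Hopf bifurcation.

## 1. Introduction

The $\phi^4$ equation
$$\phi_{tt}-\phi_{xx}-\phi+\phi^3=0 \tag{1}$$
is the standard non-integrable field theory in $1+1$ dimensions. Its periodic traveling waves form three families [2]: superluminal dnoidal and cnoidal waves, and subluminal snoidal waves. The snoidal waves are orbitally unstable to co-periodic perturbations [2]; see [3–5] for related models and restricted classes of perturbations.

Liu, Sun, Liu, Kevrekidis and Wang [1] studied all three families numerically. They found two spectral shapes for each family. At selected parameter values they also observed Hamiltonian Hopf transitions for subharmonic perturbations. Two questions motivate the present work.

(1) *Which spectra occur?* For Klein–Gordon equations, Jones, Marangell, Miller and Plaza [6] used a substitution of Scott [7] to relate the linearization to Hill's equation. They proved instability on the line for large classes of waves and introduced parity and modulational indices. Marangell and Miller [8] characterized the points where unstable spectrum meets the imaginary axis. These results do not give the global shape of the spectrum. Global descriptions are available for integrable models, through the Lax pair [9,10].

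(2) *Exactly which waves are stable to $P$-subharmonic perturbations?* The Evans function of Clarke and Marangell [11] tracks individual Hopf bifurcations. For (1), however, we know of no criterion valid for all parameters, and the monotonicity trends reported in [1] have remained unproved.

Our answers are as follows.

(1) Each family has exactly three generic spectral shapes (Theorem 1). Dnoidal and snoidal waves are always modulationally unstable. Cnoidal waves are modulationally unstable exactly on one explicit curve.

(2) The number of unstable $P$-subharmonic eigenvalues is given by an exact formula (Theorem 2). This yields necessary and sufficient stability conditions for dnoidal waves (Theorem 3) and cnoidal waves (Theorem 4). In particular, the trends seen in [1] hold in general, and cnoidal waves have a second route to instability, through the origin.

We use Scott's substitution and the classical theory of Lamé's equation. The new step is a global analysis of the Floquet exponent as an analytic function. Its critical points solve a quartic, which has only real roots in the superluminal case.

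Section 2 classifies the spectra, Section 3 treats subharmonic perturbations, and Section 4 lists some open questions.

## 2. The Spectrum and Modulational Stability

### A. Review of Existence Results

Let $\phi=f(y)$ with $y=x-ct$. By reflection we take $c>0$; for $c=0$ the spectral problem is self-adjoint. Write $m=k^2$ and $k'=\sqrt{1-m}$. The waves are [2]:

- **dnoidal:** $f=\sqrt{\tfrac{2}{2-m}}\,\mathrm{dn}(ly,k)$, with $l^{-2}=(2-m)(c^2-1)$, $c>1$, $0<m<1$;
- **cnoidal:** $f=\sqrt{\tfrac{2m}{2m-1}}\,\mathrm{cn}(ly,k)$, with $l^{-2}=(2m-1)(c^2-1)$, $c>1$, $\tfrac12<m<1$;
- **snoidal:** $f=\sqrt{\tfrac{2m}{1+m}}\,\mathrm{sn}(ly,k)$, with $l^{-2}=(1+m)(1-c^2)$, $c<1$, $0<m<1$.

Let $K$ and $E$ be the complete elliptic integrals, and set $\rho=2K/\pi$ and $\epsilon=E/K$. With $\langle\cdot\rangle$ denoting the mean over a period,
$$\langle \mathrm{dn}^2\rangle=\epsilon,\qquad 3\langle \mathrm{dn}^4\rangle=2(2-m)\epsilon-k'^2 .$$
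Consider $Y(u)=\mathrm{dn}^2u+\mathrm{dn}^2(u+K)=\mathrm{dn}^2u+k'^2/\mathrm{dn}^2u$. It satisfies $Y\ge2k'$, and its variance $\frac43[(2-m)\epsilon+k'^2-3\epsilon^2]$ is positive. Hence
$$\epsilon\ge k',\qquad 3\epsilon^2<(2-m)\epsilon+k'^2. \tag{2}$$

### B. Stability Analysis

A perturbation $e^{\lambda t}W(y)$ satisfies
$$(c^2-1)W''-2c\lambda W'+(\lambda^2+3f^2-1)W=0. \tag{3}$$

**Definition 1.** *The spectrum is the set of $\lambda$ for which (3) has a nonzero bounded solution. Its unstable part is the part with $\operatorname{Re}\lambda>0$. As in [1], the wave is modulationally unstable if the unstable part accumulates at $\lambda=0$.*

Put
$$\xi=ly/\rho,\qquad \lambda=-i\sigma\kappa,\qquad \sigma=l(c^2-1)/\rho,\qquad W=e^{-ic\kappa\xi}u .$$
Then (3) becomes Lamé's equation with a $\pi$-periodic potential:
$$-u_{\xi\xi}+Vu=\kappa^2u,\qquad V=\rho^2\big(6m\,\mathrm{sn}^2(\rho\xi,k)-h_*\big). \tag{4}$$
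In the variable $h=h_*+\kappa^2/\rho^2$ the bands are $[h_0,h_1]$, $[h_2,h_3]$ and $[h_4,\infty)$, where
$$h_{0,4}=2(1+m)\mp2\sqrt{1-m+m^2},\qquad h_1=1+m,\qquad h_2=1+4m,\qquad h_3=4+m .$$
We have $h_*=h_3,\ h_2,\ h_1$ for dnoidal, cnoidal and snoidal waves, respectively. An edge $h_j>h_*$ corresponds to a point $\kappa=\kappa_j>0$. An edge $h_j<h_*$ corresponds to $\kappa=is_j$ with $s_j>0$.

Let $Q$ be the open first quadrant of the $\kappa$-plane. We use the following standard facts [12,13].

**(F1)** The multipliers of (4) are $e^{\pm i\pi p}$. The quasimomentum $p(\kappa)$ is analytic in $Q$, continuous on $\overline Q$, and has $\operatorname{Im}p>0$ in $Q$. On the three bands it is real and increases with $h$ through $[0,1]$, $[1,2]$ and $[2,\infty)$. For $h$ in $(-\infty,h_0)$, $(h_1,h_2)$, $(h_3,h_4)$ we have $\operatorname{Im}p>0$ and $\operatorname{Re}p=0,1,2$, respectively.

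**(F2)** With $X=m\,\mathrm{sn}^2(\rho\xi,k)$, the product of the two Floquet solutions is proportional to Hermite's polynomial
$$F=9X^2+3(h-4-4m)X+(h-1-m)(h-4-4m)+9m .$$
Its mean is
$$n(h)=(h-1-m)(h-4-4m)+6m+3(1-\epsilon)(h-2-2m),$$
which has one zero in each of the gaps $(h_1,h_2)$ and $(h_3,h_4)$. Moreover,
$$p'(\kappa)=\frac{n(h)}{\sqrt{R(h)}},\qquad R(h)=\prod_{h_j\ne h_*}(h-h_j). \tag{5}$$

**(F3)** Near infinity, $p=\kappa+M/(2\kappa)+\cdots$ is an odd Laurent series with real coefficients. Here $M=-\langle V\rangle=\rho^2(h_*-6+6\epsilon)$.

The multipliers of $W$ are $e^{i\pi(\pm p-c\kappa)}$. The spectrum is symmetric about both axes, and $\operatorname{Re}\lambda=\sigma\operatorname{Im}\kappa$. A real $\kappa$ is in the spectrum exactly when $h$ lies in a band. If $\kappa\in\overline Q$ and $\operatorname{Im}\kappa>0$, then $-p-c\kappa$ is not real. Such a $\kappa$ is therefore in the spectrum exactly when
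$$\Theta(\kappa):=p(\kappa)-c\kappa\quad\text{is real.}$$
Define
$$Z=\{\kappa\in Q:\operatorname{Im}\Theta=0\},\qquad v(s)=\operatorname{Im}p(is),\qquad q(s)=v(s)-cs .$$
The zeros $s>0$ of $q$ give the real spectrum. They lie in the gaps, where $\Theta'(is)=q'(s)$.

**Lemma 1.** *Suppose that $\Theta'\ne0$ on $Z$. Then $Z$ is a finite union of disjoint arcs with ends on $\partial Q$, and $\Theta$ is strictly monotone on each arc. Orient the arcs by increasing $\Theta$. Ends occur only at the following points.*

*(a) A zero of $\Theta'$ of order $r$ inside a band on the positive real axis is the end of $r$ arcs. One arc starts at a nondegenerate maximum of $\Theta$, and one terminates at a nondegenerate minimum. If $\Theta'=\Theta''=0<\Theta'''$, one arc starts there along the ray of angle $2\pi/3$, and one terminates there along the ray of angle $\pi/3$.*

*(b) At a point $is$ with $q(s)=0$, one arc starts if $q'(s)>0$, and one terminates if $q'(s)<0$. There is one of each if $q'(s)=0\neq q''(s)$.*

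*(c) For dnoidal and snoidal waves, one arc terminates at the origin, where $\Theta=2$ and $\Theta=1$, respectively. For cnoidal waves $\Theta(0)=1$, and (a) applies at the origin to the rays lying in $Q$.*

*Proof.* By (F3), $\operatorname{Im}\Theta=(1-c+O(|\kappa|^{-2}))\operatorname{Im}\kappa$, so $Z$ is bounded. It is a smooth curve on which $\Theta$ is real with nonzero derivative, so it has no closed component.

It can accumulate on $\partial Q$ only at real band points, at the origin, or at zeros of $q$. At a band edge $\kappa_j>0$, the function $\Theta$ is conformal in $\sqrt{\kappa-\kappa_j}$ and real along the band, so $Z$ does not approach $\kappa_j$. At the other points $\Theta$ continues analytically, and its Taylor expansion gives (a) and (b). By (5), only finitely many points are involved.

For dnoidal and snoidal waves, (F1) and (5) give $\Theta'(0)=-c+ia$ with $a>0$. The level curve enters $Q$ in the direction $c+ia$, along which $\Theta$ decreases. For cnoidal waves $\Theta$ is real on a real neighborhood of $0$. This gives (c). ∎

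#### The superluminal waves

Define $c_0=\sup_{s>s_0}v(s)/s$. For dnoidal waves let $c_1=\max_{s_2\le s\le s_1}v(s)/s$. For cnoidal waves let $c_1=p'(0)$. Since $n(h_2)=-3[k'^2+(2m-1)\epsilon]$ and $R(h_2)=27mk'^2$ in this case,
$$c_1=\frac{k'^2K+(2k^2-1)E}{\sqrt3\,kk'K}\qquad\text{(cnoidal)}. \tag{6}$$
These thresholds depend only on $k$.

**Lemma 2.** *Let $c>1$. Then $\Theta'$ has no zeros in $Q$, and the following hold.*

*(i) On $(\kappa_4,\infty)$, $\Theta$ has exactly one critical point $\kappa_+$, a nondegenerate maximum.*

*(ii) On $(s_0,\infty)$, $q$ has two simple zeros $a_0<b_0$ if $c<c_0$, a double zero $a_0=b_0$ if $c=c_0$, and no zero if $c>c_0$. For dnoidal waves the same holds on $(s_2,s_1)$, with $a_1,b_1,c_1$ in place of $a_0,b_0,c_0$.*

*(iii) For cnoidal waves there are three cases.*

- *If $c>c_1$, then $q<0$ on $(0,s_1)$. The only critical point of $\Theta$ in $[0,\kappa_3)$ is a nondegenerate minimum $\kappa_->0$.*
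- *If $c=c_1$, then $q<0$ on $(0,s_1)$. The only critical point in $[0,\kappa_3)$ is $0$, and $\Theta''(0)=0<\Theta'''(0)$.*
- *If $c<c_1$, there is no critical point in $[0,\kappa_3)$. The function $q$ has exactly one zero $b_1$ in $(0,s_1)$, and $q'(b_1)<0$.*

*Proof.* A critical point solves the quartic $n^2=c^2R$. Let $\gamma$ be the zero of $n$ in $(h_1,h_2)$. Let $h^\dagger=h_2$ for dnoidal waves and $h^\dagger=h_3$ for cnoidal waves. On each of the intervals
$$(-\infty,h_0),\qquad(h_1,\gamma),\qquad(\gamma,h^\dagger),\qquad(h_4,\infty),$$
the function $n^2/R$ tends to $+\infty$ at one end and to $0$ or $1$ at the other. Each interval therefore contains a root. These are all four roots, so every root is real and simple, and none corresponds to a point of $Q$.

The fourth root gives (i), since $p'$ tends to $+\infty$ at $\kappa_4$ and to $1$ at infinity.

The first root is the only critical point of $q$ on $(s_0,\infty)$. At the second root $v'=-c$, so it is not a critical point. For dnoidal waves the third root is thus the only critical point of $q$ on $(s_2,s_1)$. In both cases the critical point is a nondegenerate maximum, and $q$ is negative near both ends of the interval. This proves (ii).

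For cnoidal waves, $n^2/R$ crosses $c^2$ upward at the third root and equals $c_1^2$ at $h_2$. This root therefore lies above, at or below $h_2$ according as $c>c_1$, $c=c_1$ or $c<c_1$. Combining this with $q(0)=0$, $q'(0)=c_1-c$ and $q(s_1)<0$ gives (iii). ∎

**Lemma 3.** *For both superluminal families, $c_0>1$ if and only if $M<0$, and this holds for $k$ near $1$. If $M\le0$, then $c_0<1.2$, while $c_1>1.5$ for dnoidal waves and $c_1>3$ for cnoidal waves.*

*Proof.* For $s>s_0$, equation (4) has a positive Floquet solution $u$ such that $w=u'/u$ is periodic with mean $v(s)$. Averaging $w'+w^2=V+s^2$ gives
$$v(s)^2\le s^2-M. \tag{7}$$
By (F3), $v=s-M/(2s)+\cdots$. Hence $c_0>1$ exactly when $M<0$. Also $M/\rho^2\to-1$ as $k\to1$.

Suppose $M\le0$. Then $6\epsilon\le6-h_*\le1+4k'^2$. With (2) this forces $k'<0.2$, and hence $\epsilon<1.16/6<0.2$. Since $E\ge1$, we get $K>5.17$. The inequality $K\le\pi/2+\ln(1/k')$ [14, (19.9.1)] then gives
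$$k'<0.03,\qquad k'K<0.16,\qquad \epsilon/k'>6 .$$
As $h_*-h_0>2.7$, inequality (7) yields $c_0^2\le1+1.01/2.7<1.44$. For cnoidal waves, (6) gives $c_1>3$.

For dnoidal waves put $h=h_3-t$, so that $s=\rho\sqrt t$. On $3k'^2\le t\le12k'^2$,
$$-n=3(2-m)\epsilon-6k'^2+t\,[3k'^2+3(1-\epsilon)-t]\ \ge\ 3\epsilon,$$
$$R=[3m^2+2(2-m)t-t^2](3-t)(t-3k'^2)\ \le\ 12(t-3k'^2).$$
Integrating $v'=|n|/\sqrt R$ from $s_2$ to $2s_2$ gives
$$c_1\ge\frac{v(2s_2)}{2s_2}\ge\frac{\epsilon}{4k'}\operatorname{arccosh}2>1.5 .\qquad∎$$

In particular, $1<c\le c_0$ implies $c<c_1$. We can now pair the ends, using that $\Theta$ increases strictly along each arc. Note that $\Theta=0$ at $ia_0$ and $ib_0$, and $\Theta=1$ at $ia_1$ and $ib_1$.

For dnoidal waves, arcs start at $\kappa_+$ and at those $ia_j$ that exist. They terminate at the origin, where $\Theta=2$, and at those $ib_j$ that exist. An arc from $ia_1$ can only reach the origin. An arc from $ia_0$ must then reach $ib_1$. The arc from $\kappa_+$ takes the remaining terminal point.

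For cnoidal waves with $c>c_0$ there is a single arc. It runs from $\kappa_+$ to $\kappa_-$, $0$ or $ib_1$, according as $c>c_1$, $c=c_1$ or $c<c_1$. If $c\le c_0$, the arc from $ia_0$ must reach $ib_1$, and the arc from $\kappa_+$ reaches $ib_0$.

#### The subluminal waves

Here the quartic may have complex roots. We replace Lemma 2 by a special case of the Hamiltonian–Krein index bound [15], which we prove directly.

**Lemma 4.** *For a snoidal wave and each real $\theta$, there is at most one $\kappa$ with $\operatorname{Im}\kappa>0$ for which (3) has a nonzero solution with $W(\xi+\pi)=e^{i\pi\theta}W(\xi)$.*

*Proof.* On such functions let $D=-i\partial_\xi$ and $\mathcal H=D^2+V$. The equation reads $\mathcal A(\kappa)W=0$, where
$$\mathcal A(\kappa)=\mathcal H+2c\kappa D-(1-c^2)\kappa^2 .$$
The second eigenvalue of $\mathcal H$ is at least $\kappa_2^2>0$.

Suppose that $\zeta_1\ne\zeta_2$ are two such values of $\kappa$, with solutions $W_1,W_2$. The polynomial $\kappa\mapsto(\mathcal A(\kappa)W_i,W_j)$ vanishes at the distinct points $\zeta_i$ and $\bar\zeta_j$. Hence
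$$(\mathcal HW_i,W_j)+(1-c^2)(\zeta_iW_i,\zeta_jW_j)=0 .$$
Choose $(x_1,x_2)\neq0$ so that $W=x_1W_1+x_2W_2$ is orthogonal to the ground state of $\mathcal H$. Then
$$(\mathcal HW,W)+(1-c^2)\|x_1\zeta_1W_1+x_2\zeta_2W_2\|^2=0 .$$
Both terms are nonnegative, so $W=0$ and $x_1\zeta_1W_1+x_2\zeta_2W_2=0$. This contradicts $\zeta_1\neq\zeta_2$. ∎

It follows that $\Theta'\ne0$ on $Z$ and at the zeros of $q$. Otherwise nearby real values of $\Theta$ would have two preimages in the upper half plane.

Next, $q<0$ on $(0,s_0]$ and $q\to+\infty$, while $\Theta=0$ at every zero of $q$. So $q$ has exactly one positive zero $s_*$, and one arc starts at $is_*$.

No arc joins a band to itself. If one did, $\operatorname{Im}\Theta$ would vanish on the boundary of the enclosed domain, and hence identically.

We have $\Theta'>0$ near both ends of each of the bands $(\kappa_2,\kappa_3)$ and $(\kappa_4,\infty)$. Each band therefore contains an even number of zeros of $\Theta'$, counted with multiplicity, and there are at most four in total. Four zeros in one band would give three arcs, one of which joins that band to itself. Thus each band contains zero or two. Set
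$$d_1=\min_{(\kappa_2,\kappa_3)}p',\qquad d_2=\inf_{(\kappa_4,\infty)}p' .$$
The $j$-th of these bands contains zeros exactly when $c\ge d_j$. Call them $\alpha_j\le\beta_j$; they coincide only when $c=d_j$. An arc starts at $\alpha_j$, an arc terminates at $\beta_j$, and $\Theta(\beta_j)\le\Theta(\alpha_j)$.

If neither band has zeros, the only arc is $is_*\to0$. If only band $j$ has zeros, the arcs must be $is_*\to\beta_j$ and $\alpha_j\to0$.

Suppose both bands have zeros. An arc $\alpha_1\to\beta_2$ would separate $\alpha_2$ from the origin and force $\alpha_2\to\beta_1$. This gives the contradiction
$$\Theta(\alpha_1)<\Theta(\beta_2)\le\Theta(\alpha_2)<\Theta(\beta_1)\le\Theta(\alpha_1).$$
Hence the arcs are $\alpha_1\to0$, $\alpha_2\to\beta_1$ and $is_*\to\beta_2$.

All three cases occur. As $k\to0$, (5) gives $p'^2\to(h-1)/h$ for $h\ne0,1,4$. So $d_1\to0$, and $d_2<0.9$ for small $k$. On the other hand, $c\ge d_2$ implies $2-c\kappa_4\le\Theta(\alpha_2)<1$. Thus $d_2\ge1/\kappa_4\to1/\sqrt3$, and $d_1<d_2<1$ for small $k$.

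Reflecting the arcs in both axes, we have proved the following.

**Theorem 1 (spectra and modulational stability).** *The spectrum off the imaginary $\lambda$-axis is given by the following table. All nine cases occur. The three marked with a star do not appear in [1].*

| Wave | Speed | Arcs in $Q$ | Shape in the $\lambda$-plane |
|---|---|---|---|
| dn | $c>c_1$ | $\kappa_+\to0$ | figure eight |
| dn | $c_0<c<c_1$ | $\kappa_+\to ib_1$, $ia_1\to0$ | infinity symbol inside an oval |
| dn★ | $1<c<c_0$ | $\kappa_+\to ib_0$, $ia_0\to ib_1$, $ia_1\to0$ | infinity symbol and two ovals on the real axis, inside an oval |
| cn | $c>c_1$ | $\kappa_+\to\kappa_-$ | two ovals on the imaginary axis |
| cn | $c_0<c<c_1$ | $\kappa_+\to ib_1$ | one oval around the origin |
| cn★ | $1<c<c_0$ | $\kappa_+\to ib_0$, $ia_0\to ib_1$ | two ovals on the real axis, inside an oval |
| sn | $c<d_1,d_2$ | $is_*\to0$ | infinity symbol |
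| sn | $c>d_j$ for one $j$ only | $is_*\to\beta_j$, $\alpha_j\to0$ | figure eight inside an oval |
| sn★ | $c>d_1,d_2$ | $is_*\to\beta_2$, $\alpha_2\to\beta_1$, $\alpha_1\to0$ | figure eight and two ovals on the imaginary axis, inside an oval |

*On a threshold, the list with more arcs applies, with $a_j=b_j$ or $\alpha_j=\beta_j$. The one exception is the cnoidal threshold $c=c_1$, where the only arc is $\kappa_+\to0$.*

*Dnoidal and snoidal waves are always modulationally unstable. A cnoidal wave is modulationally unstable if and only if $c$ equals the speed (6). In that case the unstable spectrum reaches the origin along $\arg\lambda=\pm\pi/6$.*

The behavior at the origin is of the kind detected by the local analysis of [6]. The condition $\Theta'=0$ on a band corresponds to the criterion of [8]. Theorem 1 determines how many such points there are and how they are connected.

## 3. Stability and instability with respect to subharmonic perturbations

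Let $N_P$ be the number of eigenvalues with $\operatorname{Re}\lambda>0$, counted with algebraic multiplicity, for perturbations of $P$ times the period of $f$. We call the wave *$P$-stable* if $N_P=0$.

In the variable $\xi$ the perturbations have period $T=2\pi/\nu$. Here $\nu=2/P$ for dnoidal waves and $\nu=1/P$ otherwise. The algebraic multiplicity of an eigenvalue is its order as a zero of the periodic Evans function [16]. Up to a nonvanishing factor, this function is
$$\cos(pT)-\cos(c\kappa T)=-2\sin\tfrac{(p+c\kappa)T}{2}\,\sin\tfrac{\Theta T}{2}.$$
The first sine has no zeros with $\kappa\in\overline Q$ and $\operatorname{Im}\kappa>0$. We must therefore count the solutions of $\Theta(\kappa)\in\nu\mathbb Z$. Put
$$\Theta_+=\max_{\kappa\ge\kappa_4}\Theta\quad\text{(dn, cn)},\qquad \Theta_-=\min_{0\le\kappa\le\kappa_3}\Theta\quad\text{(cn)}.$$
For cnoidal waves, $\Theta_-=1$ if $c\le c_1$, and $\Theta_-=\Theta(\kappa_-)<1$ otherwise. For snoidal waves let $J_j=[\Theta(\beta_j),\Theta(\alpha_j)]$ if $c\ge d_j$, and $J_j=\emptyset$ otherwise.

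**Theorem 2.** *For all admissible $c$ and $k$, and all $P\geq1$,*
$$N_P=\begin{cases}2\,\#\big(\tfrac2P\mathbb Z\cap(\Theta_+,2)\big),&\text{dnoidal},\\[2pt] 2\,\#\big(\tfrac1P\mathbb Z\cap(\Theta_+,\Theta_-)\big)+\mathbf 1_{\{c<c_1\}},&\text{cnoidal},\\[2pt] 1+2\,\#\big(\tfrac1P\mathbb Z\cap(0,1)\setminus(J_1\cup J_2)\big),&\text{snoidal}.\end{cases}$$

*Proof.* By Theorem 1, $\Theta$ maps $Z$ bijectively onto $(\Theta_+,2)$, $(\Theta_+,\Theta_-)$ or $(0,1)\setminus(J_1\cup J_2)$, respectively. The only omitted values are $0$ and $1$, when they are taken at a pair $ia_j,ib_j$.

Each point of $Z$ with $\Theta\in\nu\mathbb Z$ gives a simple unstable eigenvalue and its complex conjugate. An omitted value in $\nu\mathbb Z$ gives instead two simple real eigenvalues or one double one, so it also contributes $2$.

There remain $is_*$ for snoidal waves and $ib_1$ for cnoidal waves with $c<c_1$. At these points $\Theta=0$ and $\Theta=1$, respectively. Each gives one simple real eigenvalue for every $P$. ∎

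Thus no snoidal wave is $P$-stable, in agreement with [1,2].

For superluminal waves, suppose that the critical value at $\kappa_\pm>0$ lies in $\nu\mathbb Z$ when $c=\hat c$. Since $\partial_c\Theta=-\kappa$, the two nearby eigenvalues satisfy
$$\kappa=\kappa_\pm\pm\sqrt{2\kappa_\pm(c-\hat c)/p''(\kappa_\pm)}+O(c-\hat c), \tag{8}$$
where $\kappa_\pm$ is evaluated at $\hat c$ and the square root takes both signs. This is the Hamiltonian Hopf bifurcation observed in [1].

We also need a bound on the top band. Each zero of $n$ lies in its gap, so $n^2\le\prod_{j\le3}(h-h_j)$ for $h\ge h_4$. Integrating (5) gives
$$p(\kappa)-2\le\sqrt{\kappa^2-\kappa_4^2},\qquad\kappa\ge\kappa_4. \tag{9}$$

**• Dnoidal waves.** Define
$$C_P(k)=\sup_{\kappa\ge\kappa_4}\frac{p(\kappa)-2+2/P}{\kappa},\qquad\text{where}\quad\kappa_4=\rho\,\big(m-2+2\sqrt{1-m+m^2}\big)^{1/2}.$$

**Theorem 3.** *(i) A dnoidal wave is $P$-stable if and only if $c\le C_P(k)$. Stability is lost through the bifurcation (8), and*
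$$\frac{2}{P\kappa_4}\le C_P(k)\le\sqrt{1+\frac{4}{P^2\kappa_4^2}}. \tag{10}$$

*(ii) There is $k_P\in(0,1)$ such that $C_P(k)>1$ exactly for $k<k_P$. On this interval $C_P$ is strictly decreasing in $k$, and $C_{P+1}<C_P$.*

*(iii) The modulus $k_1$ is the unique root of $6E=(2-k^2)K$. Every dnoidal wave with $k\ge k_1$ is co-periodically unstable, whatever its speed.*

*Proof.* (i) By Theorem 2, $P$-stability means $\Theta_+\ge2-2/P$. For $c>1$ this is equivalent to $c\le C_P$. Taking $\kappa=\kappa_4$ gives the lower bound in (10). Inequality (9) and the Cauchy–Schwarz inequality give the upper bound.

(ii) We show that at fixed $p\ge2$ the Bloch eigenvalue $z=\kappa^2$ increases strictly with $m$. The potential $V$ has period $\pi$ for every $m$. For non-integer $p$, and at the five band edges, the squared modulus of the eigenfunction is proportional to $F$. First-order perturbation theory gives
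$$\partial_mz=\frac{g(h)}{n(h)},\qquad g(h)=\langle F\,\partial_mV\rangle .$$
By continuity this holds for all $p\ge2$.

The function $g$ is a polynomial in $h$ of degree at most two, and the coefficient of $h^2$ is $-dM/dm$. The edge $h_3$ corresponds to $z=0$ for every $m$. Hence $g=(h-h_3)g_1(h)$ with $g_1$ affine.

Now $M=\frac4{\pi^2}K\,[6E-(2-m)K]$. The standard derivatives of $K$ and $E$, together with (2), give
$$\frac{dM}{dm}=\frac{\rho^2}{mk'^2}\big[3\epsilon^2-(2-m)\epsilon-k'^2\big]<0 .$$
So $g_1$ is increasing. Also $\kappa_4$ has positive derivative in $m$, because $(2m-1)^2<1-m+m^2$. So $g_1(h_4)>0$. Therefore $g/n>0$ on $[h_4,\infty)$, as claimed.

We can write
$$C_P=\sup_{p\ge2}\frac{p-2+2/P}{\sqrt{z(p,m)}} .$$
The quotient tends to $1$ as $p\to\infty$, so the supremum is attained whenever it exceeds $1$. This proves both monotonicity statements. The set $\{k:C_P>1\}$ is open, and by (10) it contains all small $k$. It is therefore an interval $(0,k_P)$, and $k_P\le k_1<1$ by (iii).

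(iii) The function $M$ decreases strictly from $4$ to $-\infty$. If $M>0$, then $p>\kappa$ for large $\kappa$, so $C_1>1$. If $M<0$, take any $c\in(1,c_0)$. The arc $\kappa_+\to ib_0$ shows that $\Theta_+<0$, so $C_1<c$. Hence $C_1=1$. Since $\{C_1>1\}$ is open, it does not contain the root of $M$. ∎

For example, at $k=0.5$ we have $8.11<2/\kappa_4<8.12$. Then (10) gives
$$C_1>8.1,\qquad4.05<C_2<4.19,\qquad2.70<C_3<2.89,\qquad C_4<2.27 .$$
The speeds $5$, $3$ and $2.5$ are thus stable exactly for $P\le1$, $P\le2$ and $P\le3$, as computed in [1].

**• Cnoidal waves.** For integers $j\le P$ define
$$A_j=\inf_{0<\kappa\le\kappa_3}\frac{p(\kappa)-j/P}{\kappa}\quad(j<P),\qquad A_P=c_1,\qquad B_j=\sup_{\kappa\ge\kappa_4}\frac{p(\kappa)-(j-1)/P}{\kappa}.$$

**Theorem 4.** *(i) A cnoidal wave is $P$-stable if and only if $A_j\le c\le B_j$ for some $j\le P$. In $c>1$ these windows are disjoint, and only finitely many are nonempty.*

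*(ii) At the endpoints $B_j$, and $A_j$ with $j<P$, stability is lost through (8). At the endpoint $A_P=c_1$ it is lost through a pair of eigenvalues that meet at the origin and become real. This second mechanism does occur for $P=1$.*

*(iii) For $P=1$ and $k$ near $1/\sqrt2$ there are at least $13$ windows.*

*(iv) If $c_1(k)>\sqrt5$, the wave is unstable for every $c$ and every $P$. There is a constant $P_0$, independent of $c$ and $k$, such that no cnoidal wave is $P$-stable for $P>P_0$.*

*Proof.* (i) By Theorem 1, $\Theta_+<\Theta_-\le1$. By Theorem 2, stability therefore means that $c\ge c_1$ and
$$(j-1)/P\le\Theta_+<\Theta_-\le j/P$$
for some $j\le P$, which is then unique. The first inequality is equivalent to $c\le B_j$. For $j<P$, the last inequality is equivalent to $c\ge A_j$ and implies $c>c_1$. For $j=P$ it is automatic.

The width $\omega(c)=\Theta_--\Theta_+$ is a minimum of affine functions of $c$, each with slope at least $\kappa_4-\kappa_3$. Thus $\omega$ is increasing and tends to infinity. Stability requires $\omega\le1/P$. This bounds the stable speeds, and hence the range of $j$.

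(ii) Only the endpoint $c_1$ needs comment. Near it,
$$\Theta=1+(c_1-c)\kappa+\tfrac16p'''(0)\kappa^3+\cdots,\qquad p'''(0)>0 .$$
The nonzero small roots of $\Theta=1$ have $\kappa^2\approx6(c-c_1)/p'''(0)$. They give imaginary $\lambda$ for $c>c_1$ and real $\lambda$ for $c<c_1$.

By (6), $c_1$ runs from $1/\sqrt3$ to $\infty$. Let $\hat k$ be the largest modulus with $c_1=1$. Lemma 3 gives $M>0$ at $\hat k$, so $B_1=\sup p/\kappa>1$ there when $P=1$. Hence $1<c_1<B_1$ for $k$ slightly above $\hat k$.

(iii) Evaluating at $\kappa_3$ and $\kappa_4$ gives $A_{2-r}\le r/\kappa_3$ for $r\ge2$, and $B_{2-r}\ge(r+1)/\kappa_4$ for $r\ge1$. At $k=1/\sqrt2$,
$$A_1=c_1<1,\qquad\kappa_4=3^{1/4}\rho<2,\qquad(\kappa_4/\kappa_3)^4=4/3<(14/13)^4 .$$
So the windows with $r=1,\dots,13$ meet $c>1$ for all nearby $k$.

(iv) Here $\kappa_4^2=\rho^2(1-2m+2\sqrt{1-m+m^2})\ge1$. Inequality (9) gives $\Theta_+\le2-\sqrt{c^2-1}$. If $c_1>\sqrt5$, then $\omega(c_1)>1$. The wave is thus unstable for $c\ge c_1$, and it is always unstable for $c<c_1$.

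It remains to treat the compact set $\mathcal K=\{k\in[1/\sqrt2,1):c_1\le\sqrt5\}$. By Lemma 3, $M>0$ on $\mathcal K$. The function $\Theta$ is defined also for $c=1$ and for $k=1/\sqrt2$, and the arc argument still applies at $c=1$, for three reasons.

- By (F3), $\operatorname{Im}\Theta=-(M/2+O(|\kappa|^{-2}))\,|\kappa|^{-2}\operatorname{Im}\kappa$, so $Z$ is bounded.
- The polynomial $n^2-R$ is a cubic, and $n^2/R<1$ for large $h$. So it has one root in each of the last three intervals in the proof of Lemma 2, and no others.
- By (7), $q<0$ on $(s_0,\infty)$.

Thus a single arc runs from the value $\Theta_+$ to the value $\Theta_-$, and $\omega(1)>0$. The quantity $\omega(1)$ is continuous in $k$, so it has a minimum $\omega_0>0$ on $\mathcal K$. Since $\omega$ increases with $c$, stability requires $P\le1/\omega_0$. ∎

## 4. Conclusions/Future Work

We have classified the spectra of the periodic traveling waves of the $\phi^4$ model and determined their subharmonic spectral stability for all parameters. The results prove the trends observed in [1]. They also add three spectral shapes, a modulus beyond which no dnoidal wave is stable, repeated restabilization of cnoidal waves, and a cnoidal transition through the origin. The two superluminal families differ sharply: for every $P$ some dnoidal waves are $P$-stable, whereas cnoidal waves can be $P$-stable only for boundedly many $P$.

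All statements here are spectral. We have not addressed nonlinear stability or the localized structures seen in [1], and the optimal value of $P_0$ remains open. It would also be interesting to apply the pairing argument to other Klein–Gordon models whose linearization has finitely many gaps.
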